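\documentclass[envcountsame]{llncs}

\usepackage{amssymb,mathtools,times,hyperref}
\usepackage{enumerate}

\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Zmc}{\mathcal{Z}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\CTL}{\mathsf{CTL}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Glob}{\mathsf{G}}
\newcommand{\neX}{\mathsf{X}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Prop}{\mathsf{P}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\wt}{\mathsf{wt}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short decidability proof for CTL${}^*$\\ with integer constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carapelle, Kartzow and Lohrey that
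satisfiability is decidable for $\CTL^*$ with order, equality, constant and
modulo constraints over $\Zbb$. It is elementary apart from Rabin's classical
results on infinite trees. Earlier proofs need either the bounding quantifier or
a pumping analysis of paths in regular trees; one extremal argument replaces both.
\end{abstract}

\section{Introduction}

The logics $\LTL$ and $\CTL^*$ observe a system through finitely many atomic
propositions. This is too coarse to describe how integer variables evolve.
Temporal logics with constraints therefore let every state assign values to
variables, and add atomic formulas that compare values a fixed number of steps
apart. We consider constraints over
\begin{equation}\label{eq-Z}
 \Zmc=(\Zbb,<,=,(=_c)_{c\in\Zbb},(\equiv_{a,b})_{0\le a<b}),
\end{equation}
where $=_c$ tests for the constant $c$ and $\equiv_{a,b}$ for congruence to $a$
modulo $b$. The difficulty with this domain is visible in the formula
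$\All\Glob(x<\neX x\wedge x<y\wedge y=\neX y)$, which says that $x$ increases
forever below a fixed $y$. Any finite number of steps can be realized by
integers, but the formula has no model.

Demri and Gascon \cite{DG08} settled satisfiability for $\LTL$ with such
constraints and raised the question for $\CTL^*$. After partial answers in
\cite{BG06,Gas09}, Carapelle, Kartzow and Lohrey \cite{CKL13,CKL16} proved
decidability. They attach a graph of constraints to every labelled tree and ask
for an integer solution of this graph. Solvability is a boundedness property.
They express it with the bounding quantifier and appeal to the decision
procedure of Boja\'nczyk and Toru\'nczyk \cite{BT12}.

A second route uses a condition that is definable in monadic second-order logic
($\MSO$), is necessary for solvability, and is sufficient on \emph{regular}
trees. This is enough because a satisfiable $\MSO$-sentence has a regular model.
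The method is due to Demri and D'Souza \cite{DD07} for words and to Labai, Ortiz
and \v{S}imkus \cite{LOS20} for trees. Demri and Quaas \cite{DQ25} adapted it to
$\CTL^*$ with order, equality and constants, and obtained
$\mathsf{2EXPTIME}$-completeness. These are the closest predecessors of our
proof; see also \cite{Boj04} for an early use of regular trees to handle
boundedness, and \cite{BP22} for a use in games. The work on this route lies in
sufficiency. In \cite[Lemma~22]{LOS20} the graph is first completed to locally
total orders, long paths are brought into a special shape at a controlled loss of
strict edges, and a pumping argument produces two forbidden infinite paths along
one branch.

In this paper we take the second route and remove all three of these steps. Our
condition says that every non-empty set of vertices lying between two vertices
has a maximal and a minimal element. If two vertices are joined by walks with
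arbitrarily many strict edges, the condition lets us choose an innermost such
pair. A walk between this pair can then be cut into boundedly many pieces, each
with boundedly many strict edges, which is a contradiction
(Lemma~\ref{lem-bounded}). Regularity is used only to say that a certain set of
numbers is finite. This argument is our main contribution. We also avoid the
partition of the graph into four regions by which \cite{CKL13} handles
constants: a single division with remainder removes constants and congruences
from the formula (Lemma~\ref{lem-basic}). For congruences, the same scaling
appears in \cite{CKL13}.

The other ingredients are known, and we include their short proofs. The tree
model property (Lemma~\ref{lem-tree}) follows the standard construction for
$\CTL^*$ \cite{ES84} and was shown for constraints in \cite{Gas09}. The passage
to constraint graphs is a variant of the one in \cite{CKL13}, which builds on
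\cite{Lutz04}. The solvability criterion (Lemma~\ref{lem-extend}) is essentially
the one of \cite{CKL13}; we derive it by the familiar one-point extension for
difference constraints \cite{DMP91}. The only substantial result used without
proof is Rabin's Theorem~\ref{thm-rabin}. Our aim is decidability, and we do not
recover the complexity bound of \cite{DQ25}.

\section{Preliminaries}

We write $[1,d]$ for $\{1,\dots,d\}$, and $u[:j]$ for the prefix of length $j$
of a word $u$. A \emph{Kripke structure} over a finite set $\Prop$ of
propositions is a triple $\Kmc=(D,\to,\rho)$, where $\to$ is a binary relation
on $D$ in which every node has a successor, and $\rho:D\to2^\Prop$. A
\emph{path} is an infinite sequence $\pi=\pi(0)\to\pi(1)\to\cdots$, and $\pi^i$
is its suffix starting at position $i$. A \emph{Kripke $d$-tree} $\Tmc$ has
$D=[1,d]^*$ and the transitions $u\to ui$ for $i\in[1,d]$. Its \emph{subtree}
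$\Tmc_u$ is the Kripke $d$-tree with labelling $v\mapsto\rho(uv)$. The tree is
\emph{regular} if it has only finitely many distinct subtrees.

A \emph{graph} is a countable directed graph whose edges have weight $0$ or $1$;
loops and parallel edges are allowed. A \emph{solution} is a map $h$ from the
vertices to $\Zbb$ such that $h(a)\le h(b)$ for each edge $a\to b$ of weight
$0$, and $h(a)<h(b)$ for each edge $a\to b$ of weight~$1$. Walks in a graph are
finite and directed, and may have no edges. A \emph{subwalk} is a contiguous
part of a walk. The weight $\wt(W)$ of a walk $W$ is the sum of its edge
weights. Let
\[
 \Delta(a,b)=\sup\{\wt(W)\mid W\text{ is a walk from $a$ to $b$}\},
\]
where $\sup\emptyset=-\infty$. We write $a\preceq b$ if $\Delta(a,b)\ge0$, and
$a\prec b$ if $\Delta(a,b)\ge1$. Concatenation of walks gives
\begin{equation}\label{eq-triangle}
 \Delta(a,c)+\Delta(c,b)\le\Delta(a,b)\qquad\text{whenever }a\preceq c\preceq b.
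\end{equation}

\section{$\MSO$ and regular trees}

Formulas of $\MSO$ over Kripke $d$-trees quantify over nodes and sets of nodes.
They may use the $d$ successor relations and one unary predicate for each
proposition in $\Prop$.

\begin{theorem}[Rabin \cite{Rab69,Rab72}; see also \cite{Tho97}]\label{thm-rabin}
Given $d$, $\Prop$ and an $\MSO$-sentence $\chi$, it is decidable whether some
Kripke $d$-tree over $\Prop$ satisfies $\chi$. If one does, then a regular one
does.
\end{theorem}

\section{$\CTL^*$ with constraints over $\Zmc$}

A \emph{term} has the form $\neX^ix$, where $x$ is a variable and $i\ge0$. A
\emph{constraint} has one of the forms
\[
 t<t',\qquad t=t',\qquad t=c,\qquad t\equiv a \bmod b,
\]
where $t,t'$ are terms, $c\in\Zbb$ and $0\le a<b$. With $p$ ranging over
propositions and $C$ over constraints, \emph{state formulas} $\phi$ and
\emph{path formulas} $\psi$ are given by
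\[
 \phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid\Ex\psi,\qquad
 \psi::=\phi\mid C\mid\neg\psi\mid\psi\wedge\psi\mid\neX\psi\mid\psi\Until\psi.
\]
The operators $\vee$, $\All$ and $\Glob$ are the usual abbreviations.

Let $\Prop$ and $\Var$ be finite sets containing the propositions and variables
of the formula at hand. A \emph{model} is a pair $\Mmc=(\Kmc,\gamma)$, where
$\Kmc=(D,\to,\rho)$ is a Kripke structure over $\Prop$ and
$\gamma:D\times\Var\to\Zbb$. State formulas are evaluated at nodes and path
formulas on paths. Besides the Boolean clauses, the semantics is as follows.
\begin{itemize}
\item $p$ holds at $v$ if $p\in\rho(v)$, and $\Ex\psi$ holds at $v$ if $\psi$
 holds on some path starting at~$v$.
\item A state formula holds on $\pi$ if it holds at $\pi(0)$.
\item $\neX\psi$ holds on $\pi$ if $\psi$ holds on $\pi^1$, and
 $\psi_1\Until\psi_2$ holds on $\pi$ if, for some $i\geq 0$, $\psi_2$ holds on
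 $\pi^i$ and $\psi_1$ holds on $\pi^j$ for all $j<i$.
\item A constraint holds on $\pi$ if it is true in $\Zbb$ when each term
 $\neX^ix$ is given the value $\gamma(\pi(i),x)$.
\end{itemize}
A state formula is \emph{satisfiable} if it holds at some node of some model.
Formulas without constraints are ordinary $\CTL^*$-formulas and do not depend on
$\gamma$. On Kripke $d$-trees these clauses translate them directly into $\MSO$,
a path being represented by its set of nodes.

\begin{lemma}[cf.~\cite{ES84,Gas09}]\label{lem-tree}
Let $\phi$ be a satisfiable state formula, and let
$\Ex\psi_1,\dots,\Ex\psi_{d-1}$ be all its subformulas that begin with $\Ex$.
Then $\phi$ holds at the root of a model $(\Tmc,\gamma)$ in which $\Tmc$ is a
Kripke $d$-tree.
\end{lemma}

\begin{proof}
Let $\phi$ hold at the node $v$ of $\Mmc$. We assign a path $\pi_u$ of $\Mmc$ to
every $u\in[1,d]^*$, and write $f(u)=\pi_u(0)$. Let $\pi_\varepsilon$ be any path
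starting at $v$. If $i<d$ and $\Ex\psi_i$ holds at $f(u)$, let $\sigma_{u,i}$ be
a path from $f(u)$ that satisfies $\psi_i$. In all other cases let
$\sigma_{u,i}=\pi_u$. Put $\pi_{ui}=(\sigma_{u,i})^1$. Give $u$ the propositions
and the values of $f(u)$.

The map $f$ sends paths of the tree to paths of $\Mmc$, and it sends the path
$u,ui,uid,\allowbreak uidd,\dots$ to $\sigma_{u,i}$. By induction, a subformula
of $\phi$ holds at a node or on a path of the tree iff it holds at or on the
image under $f$. Only the case $\Ex\psi_i$ is not immediate. A witness in the
tree maps to a witness in $\Mmc$. Conversely, if $\Ex\psi_i$ holds at $f(u)$,
then the witness $\sigma_{u,i}$ is the image of a path starting at $u$. \qed
\end{proof}

\section{From formulas to constraint graphs}\label{sec-graphs}

Call a constraint \emph{basic} if it has the form $\neX^jx<\neX^ly$ with
$\min(j,l)=0$; its \emph{depth} is $\max(j,l)$. Consider a list $C_1,\dots,C_m$
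of basic constraints over $\Var$, of depths $k_1,\dots,k_m$, together with
propositions $p_1,\dots,p_m$. The proposition $p_i$ is meant to record that
$C_i$ was true $k_i$ steps ago.

The \emph{constraint graph} $\Gmc_\Tmc$ of a Kripke $d$-tree $\Tmc$ has the
vertex set $[1,d]^*\times\Var$. For every constraint $C_i=(\neX^jx<\neX^ly)$ of
the list, every node $s$ and every $v\in[1,d]^{k_i}$, it has one edge between
the vertices
\[
 a=(s\,v[:j],\,x)\qquad\text{and}\qquad b=(s\,v[:l],\,y).
\]
This edge is $a\to b$ with weight $1$ if $p_i\in\rho(sv)$, and $b\to a$ with
weight $0$ otherwise. Thus $h$ is a solution of $\Gmc_\Tmc$ iff, for all $i,s,v$
and the corresponding $a,b$,
\begin{equation}\label{eq-truthful}
 p_i\in\rho(sv)\iff h(a)<h(b).
\end{equation}
The result of this section is the following reduction.

\begin{proposition}\label{prop-reduction}
From a state formula $\phi$ one can compute a number $d$, a list of basic
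constraints with their propositions, and an ordinary $\CTL^*$-state formula
$\theta$ such that the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi$ is satisfiable.
\item $\theta$ holds at the root of a Kripke $d$-tree $\Tmc$ for which
 $\Gmc_\Tmc$ has a solution.
\end{enumerate}
\end{proposition}
We begin by eliminating all other constraints.

\begin{lemma}\label{lem-basic}
From a state formula $\phi$ one can compute an equisatisfiable state formula
whose constraints are all basic.
\end{lemma}

\begin{proof}
Choose an interval $R$ of integers that contains all constants $c$ of $\phi$ and
whose cardinality $B\ge2$ is divisible by all moduli $b$ of $\phi$. Every integer
is uniquely of the form $Bq+r$ with $q\in\Zbb$ and $r\in R$. In this
representation integers are ordered lexicographically by $(q,r)$, the constant
$c$ is the pair $(0,c)$, and congruences modulo $b$ depend only on $r$.

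We let each variable $x$ of $\phi$ store only its quotient $q$. Fresh
propositions $p_{x,r}$ for $r\in R$ store the remainder, and a fresh variable
$z$ stands for $0$. Write $t\approx t'$ for $\neg(t<t')\wedge\neg(t'<t)$, and for
$t=\neX^ix$ write $\langle t,r\rangle$ for $\neX^ip_{x,r}$. Replace the
constraints of $\phi$ as follows, with $r,r'$ ranging over $R$:
\begin{align*}
 t<t' &\ \mapsto\ t<t'\vee\Big(t\approx t'\wedge
     \textstyle\bigvee_{r<r'}(\langle t,r\rangle\wedge\langle t',r'\rangle)\Big),\\
 t=t' &\ \mapsto\ t\approx t'\wedge
     \textstyle\bigvee_{r}(\langle t,r\rangle\wedge\langle t',r\rangle),\\
 t=c &\ \mapsto\ t\approx z\wedge\langle t,c\rangle,\\
 t\equiv a\bmod b &\ \mapsto\ \textstyle\bigvee_{r\equiv a\bmod b}\langle t,r\rangle.
\end{align*}
Let $\phi'$ be the conjunction of the resulting formula with
\[
 \All\Glob\Big(z\approx\neX z\ \wedge\ \textstyle\bigwedge_{x}\bigvee_{r}
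   \big(p_{x,r}\wedge\bigwedge_{r'\ne r}\neg p_{x,r'}\big)\Big),
\]
where $x$ ranges over the variables of $\phi$.

A model of $\phi$ becomes a model of $\phi'$ if we split its values into
quotients and remainders and set $z=0$. Conversely, let $\phi'$ hold at $v$, and
discard the nodes not reachable from $v$. Then $z$ has the same value at all
nodes. Since $\phi'$ has only order constraints, we may subtract this value from
all values, so that $z=0$. Now give $x$ at the node $u$ the value
$B\gamma(u,x)+r$, where $r$ is the unique element with $p_{x,r}\in\rho(u)$. In
both directions a constraint and its replacement hold on the same paths. Hence
$\phi$ and $\phi'$ are equisatisfiable.

Finally, replace each constraint $\neX^jx<\neX^ly$ of $\phi'$ by the equivalent
path formula $\neX^e(\neX^{j-e}x<\neX^{l-e}y)$, where $e=\min(j,l)$. \qed
\end{proof}

\noindent\emph{Proof of Prop.~\ref{prop-reduction}.}
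By Lemma~\ref{lem-basic} we may assume that the constraints $C_1,\dots,C_m$ of
$\phi$ are basic. Take $d$ from Lemma~\ref{lem-tree} and fresh propositions
$p_1,\dots,p_m$. Obtain $\theta$ from $\phi$ by replacing each $C_i$ by
$\neX^{k_i}p_i$.

If $h$ is a solution of $\Gmc_\Tmc$, then by \eqref{eq-truthful} the formulas
$C_i$ and $\neX^{k_i}p_i$ hold on the same paths of the model $(\Tmc,h)$. So
$\phi$ and $\theta$ hold at the same nodes of this model, and (ii) implies~(i).
For the converse, take a model $(\Tmc,\gamma)$ from Lemma~\ref{lem-tree}. A node
has at most one factorization $sv$ with $|v|=k_i$, so we can place the fresh
propositions in such a way that \eqref{eq-truthful} holds for $h=\gamma$. Then
$\gamma$ is a solution of $\Gmc_\Tmc$. As $\phi$ holds at the root, so does
$\theta$. \qed

\section{Solving constraint graphs over the integers}

An \emph{interval} of a graph is a set
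$I(a,b)=\{c\mid a\preceq c\preceq b\}$. An element $c$ of a set $S$ of vertices
is \emph{maximal} if no $c'\in S$ satisfies $c\prec c'$, and \emph{minimal} if no
$c'\in S$ satisfies $c'\prec c$. Here $c'=c$ is allowed. We call a graph
\emph{tame} if every non-empty subset of an interval has a maximal and a minimal
element. For any list of basic constraints we will show:

\begin{proposition}\label{prop-tame}
If $\Gmc_\Tmc$ has a solution, then it is tame. If $\Tmc$ is regular, the
converse holds as well.
\end{proposition}
Together with the preceding section, this yields the theorem of \cite{CKL13}.

\begin{theorem}\label{thm-main}
Satisfiability of $\CTL^*$ with constraints over $\Zmc$ is decidable.
\end{theorem}

\begin{proof}
Given $\phi$, compute $d$, the list of constraints and $\theta$ as in
Prop.~\ref{prop-reduction}. Tameness of $\Gmc_\Tmc$ can be written down as an
$\MSO$-sentence about $\Tmc$. Indeed, a set of vertices is a $\Var$-indexed tuple
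of sets of nodes, a vertex is a singleton set, and the edges of either weight are
first-order definable. Further, $a\preceq b$ says that every set that contains
$a$ and is closed under edges contains $b$. And $a\prec b$ says that
$a\preceq a'$ and $b'\preceq b$ for some edge $a'\to b'$ of weight $1$. So we can
compute an $\MSO$-sentence $\chi$ stating that $\theta$ holds at the root of
$\Tmc$ and that $\Gmc_\Tmc$ is tame.

If $\phi$ is satisfiable, then $\chi$ has a model by Prop.~\ref{prop-reduction}
and~\ref{prop-tame}. If $\chi$ has a model, then it has a regular model $\Tmc$ by
Thm.~\ref{thm-rabin}. In that case $\Gmc_\Tmc$ has a solution by
Prop.~\ref{prop-tame}, and $\phi$ is satisfiable by Prop.~\ref{prop-reduction}.
Whether $\chi$ has a model is decidable by Thm.~\ref{thm-rabin}. \qed
\end{proof}
We prove Prop.~\ref{prop-tame} in two steps. A graph has a solution as soon as
$\Delta$ never takes the value $\infty$, and on regular trees tameness excludes
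this value.

\begin{lemma}[cf.~\cite{CKL13}]\label{lem-extend}
A graph with $\Delta(a,b)<\infty$ for all vertices $a,b$ has a solution.
\end{lemma}

\begin{proof}
We have $\Delta(c,c)=0$ for all $c$, since a closed walk can be repeated.
Enumerate the vertices and assign values one at a time, keeping
$h(b)-h(a)\ge\Delta(a,b)$ for all vertices $a,b$ that have a value. For the next
vertex $c$ this requires
\[
 h(c)\ge h(a)+\Delta(a,c)\qquad\text{and}\qquad h(c)\le h(b)-\Delta(c,b)
\]
for all earlier $a\preceq c$ and all earlier $b\succeq c$, respectively. These
are finitely many integer bounds. No lower bound exceeds an upper bound, because
$\Delta(a,c)+\Delta(c,b)\le\Delta(a,b)\le h(b)-h(a)$ by \eqref{eq-triangle}. So
$h(c)$ can be chosen. The resulting map is a solution, since an edge $a\to b$
has weight at most $\Delta(a,b)$. \qed
\end{proof}
For the second step we need two properties of $\Gmc_\Tmc$. The \emph{level} of a
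vertex $(u,x)$ is $|u|$. Let $\Gmc_u$ be the subgraph induced by all vertices
$(uv,x)$, and let $k$ bound the depths of the constraints in the list. Since
these constraints are basic, the edge created for $i,s,v$ has its ends at the
nodes $s$ and $sv$, and it is determined by the label of $sv$. Hence:
\begin{enumerate}[(L1)]
\item The ends of an edge lie on a common branch, and their levels differ by at
 most~$k$.
\item The map $(uv,x)\mapsto(v,x)$ is an isomorphism from $\Gmc_u$ onto the
 constraint graph of $\Tmc_u$.
\end{enumerate}

\begin{lemma}\label{lem-bounded}
If $\Tmc$ is regular and $\Gmc_\Tmc$ is tame, then $\Delta(a,b)<\infty$ for all
vertices $a,b$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(a_0,b_0)=\infty$.

\smallskip\noindent
\emph{Step 1: an innermost pair.} By tameness, we can choose first $a$ and then
$b$ such that
\begin{align*}
 a&\text{ is maximal in }S_1=\{c\in I(a_0,b_0)\mid\Delta(c,b_0)=\infty\},\\
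 b&\text{ is minimal in }S_2=\{c\in I(a_0,b_0)\mid\Delta(a,c)=\infty\};
\end{align*}
note that $a_0\in S_1$ and $b_0\in S_2$. Then $\Delta(a,b)=\infty$, and we claim:
\begin{itemize}
\item[$(*)$] If $W$ is a walk from $a$ to $b$, and $W'$ is a subwalk from $a'$
 to $b'$ with $\wt(W')<\wt(W)$, then $\Delta(a',b')<\infty$.
\end{itemize}
We have $a_0\preceq a\preceq a'\preceq b'\preceq b\preceq b_0$. So
$\Delta(a',b')=\infty$ would give $a'\in S_1$ and $b'\in S_2$ by
\eqref{eq-triangle}. But $W$ has an edge of weight $1$ before or after $W'$, so
$a\prec a'$ or $b'\prec b$. This contradicts the choice of $a$ or of $b$.

\smallskip\noindent
\emph{Step 2: a uniform bound.} Fix $n\ge k$ larger than the levels of $a$ and
$b$. An \emph{arc at $u$} is a walk in $\Gmc_u$ whose two ends have level less
than $|u|+n$. For words $v,v'$ of length less than $n$ and $x,y\in\Var$, consider
the supremum of the weights of all arcs at $u$ from $(uv,x)$ to $(uv',y)$. By
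(L2) it depends only on $(\Tmc_u,v,x,v',y)$. Since $\Tmc$ is regular, there are
only finitely many such tuples. Let $H\ge1$ be an integer that bounds all those
suprema that are less than $\infty$. Then $(*)$ gives:
\begin{itemize}
\item[$(**)$] If $W$ is a walk from $a$ to $b$, and a subwalk $W'$ is an arc
 with $\wt(W')<\wt(W)$, then $\wt(W')\le H$.
\end{itemize}

\noindent
\emph{Step 3: cutting a walk.} Let $W$ be any walk from $a$ to $b$. Closed walks
have weight $0$, because $c\prec c$ would leave $\{c\}\subseteq I(c,c)$ without a
maximal element. Deleting closed subwalks, we may therefore assume that $W$
repeats no vertex.

Choose a node $u$ of greatest length such that some subwalk $W_0$ of $W$ with
$\wt(W_0)=\wt(W)$ is an arc at $u$. This is possible because $W$ is finite and is
itself an arc at the root. Cut $W_0$ at every vertex of level at most $|u|+n$.
The graph $\Gmc_u$ has $N=|\Var|\,(1+d+\dots+d^n)$ such vertices, among them the
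ends of $W_0$, so we get at most $N$ pieces.

A piece consisting of one edge has weight at most $1\le H$. In any other piece,
the inner vertices have level greater than $|u|+n$. By (L1) and $n\ge k$, all
its vertices have level greater than $|u|$. By (L1) again, consecutive vertices
then belong to the same graph $\Gmc_{ui}$, and so the whole piece lies in one
$\Gmc_{ui}$. Its ends have level less than $|ui|+n$, so it is an arc at $ui$. By
the choice of $u$ its weight is less than $\wt(W)$, and by $(**)$ its weight is
at most $H$.

Thus $\wt(W)=\wt(W_0)\le NH$. Neither $N$ nor $H$ depends on $W$, which
contradicts $\Delta(a,b)=\infty$. \qed
\end{proof}

\noindent\emph{Proof of Prop.~\ref{prop-tame}.}
A solution $h$ takes only values between $h(a)$ and $h(b)$ on $I(a,b)$, and
$c\prec c'$ implies $h(c)<h(c')$. So in a non-empty subset of $I(a,b)$, an
element with the largest value is maximal and an element with the smallest value
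is minimal. The converse for regular $\Tmc$ follows from
Lemmas~\ref{lem-bounded} and~\ref{lem-extend}. \qed

\section{Extensions and Limitations}

The proof of Thm.~\ref{thm-main} uses $\theta$ only through its translation into
$\MSO$. It therefore shows more: given any $\MSO$-sentence and any list of basic
constraints, one can decide whether the sentence holds in a Kripke $d$-tree whose
constraint graph has a solution. Satisfiability over $\mathbb{N}$ is covered as
well, by conjoining $\All\Glob(z=0\wedge\bigwedge_x\neg(x<z))$ for a fresh
variable $z$.

Regularity cannot be dropped from Prop.~\ref{prop-tame}, as examples of the
following kind show (cf.~\cite{DD07,LOS20}). Take $d=1$, and let the labels say
that $x$ and $z$ are constant, that $x<y<z$ holds everywhere, and that
$y<\neX y$ holds except at the positions $j^2$ with $j\ge1$. A walk through
$y$-vertices stays within two adjacent blocks between squares, no edge enters the
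set of $x$-vertices, and no edge leaves the set of $z$-vertices. There is thus no
infinite ascending or descending $\prec$-sequence, and the graph is tame. But the
blocks grow, so $\Delta((\varepsilon,x),(\varepsilon,z))=\infty$ and there is no
solution.

Two things in the earlier work go beyond Thm.~\ref{thm-main} and are not reproved
here. One is the transfer theorem of \cite{CKL13} for other concrete domains,
namely those negation-closed domains for which the existence of a homomorphism
is definable with $\MSO$ and the weak bounding quantifier. The other is the
optimal complexity bound of \cite{DQ25}, which requires explicit automata in
place of the sentence $\chi$.

\end{document}
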